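\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{{\mathbb{R}}}
\newcommand\bD{{\mathbf{D}}}
\newcommand\bH{{\mathbf{H}}}
\newcommand\bL{{\mathbf{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Self-similar Oberbeck--Boussinesq flows: a short proof]
{A short construction of large self-similar solutions
to the Oberbeck--Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brandolese and Karch proved that the three-dimensional Oberbeck--Boussinesq
system with Newtonian gravity has self-similar solutions for homogeneous
initial data of any size. We deduce this theorem from one coercivity
inequality and the Brouwer theorem. To obtain the inequality, we multiply the
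temperature by four and subtract a test function from the profile of the heat
flow. No singular integrals, invading domains or arguments by contradiction
are needed.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$, the temperature $\theta$ and the pressure $p$ of a viscous
incompressible fluid driven by buoyancy obey the Oberbeck--Boussinesq system
\begin{equation}\label{B}
\begin{split}
\partial_t u+u\cdot\nabla u+\nabla p&=\Delta u+\theta\nabla G+f,
\qquad x\in\R^3,\ t>0,\\
\nabla\cdot u&=0,\\
\partial_t\theta+u\cdot\nabla\theta&=\Delta\theta .
\end{split}
\end{equation}
We take the potential of a point mass (see \cite{FS12} for the physical
background) and a scale invariant external force:
\begin{equation}\label{Gf}
G(x)=\frac1{|x|},\qquad
f(x,t)=\frac1{(2t)^{3/2}}F\Bigl(\frac{x}{\sqrt{2t}}\Bigr).
\end{equation}
The system is then preserved by the scaling
$(u,\theta)\mapsto\lambda(u,\theta)(\lambda x,\lambda^2t)$, $\lambda>0$.
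Its \emph{self-similar} solutions are those of the form
\begin{equation}\label{self}
(u,\theta)(x,t)=\frac1{\sqrt{2t}}(U,\Theta)\Bigl(\frac{x}{\sqrt{2t}}\Bigr),
\qquad
p(x,t)=\frac1{2t}P\Bigl(\frac{x}{\sqrt{2t}}\Bigr),
\end{equation}
and their initial values are homogeneous of degree $-1$. The aim of this note
is a short proof of the following theorem.

\begin{theorem}\label{th:main}
Suppose that $(u_0,\theta_0)$ is homogeneous of degree $-1$ and belongs to
$\bL^\infty_{\rm loc}(\R^3\setminus\{0\})$ or, more generally, to
$\bL^{3,\infty}(\R^3)$. Suppose also that $\nabla\cdot u_0=0$ and
$F\in H^{-1}(\R^3)^3$. Then system \eqref{B}--\eqref{Gf} has a self-similar
distributional solution $(u,\theta,p)$ such that
\begin{itemize}
\item $(u,\theta)\in C_w([0,\infty),\bL^{3,\infty}(\R^3))$ and
$(u,\theta)(0)=(u_0,\theta_0)$;
\item there are $c,c'\ge0$ for which, at every time $t>0$,
\begin{equation}\label{timeest}
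\begin{split}
\|u(t)-e^{t\Delta}u_0\|_2+\|\theta(t)-e^{t\Delta}\theta_0\|_2&=c\,t^{1/4},\\
\|\nabla(u(t)-e^{t\Delta}u_0)\|_2
+\|\nabla(\theta(t)-e^{t\Delta}\theta_0)\|_2&=c'\,t^{-1/4}.
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

For data that are locally bounded away from the origin, this is the main
result of Brandolese and Karch \cite[Theorem~1.1]{BK25}. Such data are
dominated by $C|x|^{-1}$, so they do lie in $\bL^{3,\infty}$. The larger class
was first treated by Tsai \cite{T24}, and it costs nothing extra here.

We recall the earlier constructions. Large self-similar solutions of the
Navier--Stokes equations were discovered by Jia and \v{S}ver\'ak \cite{JS14}.
Korobkov and Tsai \cite{KT16} obtained them by the Leray--Schauder theorem on
invading domains, with {\it a priori} bounds proved by contradiction. This is
the scheme of \cite{BK25}, which needs two such contradiction arguments, a
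truncation of $\nabla G$, and a theorem on the boundary values of the pressure
in steady Euler flows.

Bradshaw and Tsai \cite{BT17} found a direct bound for the Navier--Stokes
equations. They replace the profile of the heat flow by a small background
field with the same behaviour at infinity, and then apply the Galerkin method.
Tsai \cite{T24} extended this to system \eqref{B}, and his is the simplest
earlier proof that we know. (He states it for $F\in L^{6/5,2}+L^2$, but his
estimates involve only the $H^{-1}$-norm of $F$.) Its technical core is the
construction of the background, \cite[Lemma~2.2]{T24}, which rests on
\cite[Lemma~2.5]{BT17}. The heat profile is cut off, and its divergence is
repaired by means of a Newtonian potential. The correction is small by the
Calder\'on--Zygmund theorem, and the error it causes in the equation is
controlled by pointwise decay estimates for the correction and its gradient.
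Variants for the Navier--Stokes equations use the Bogovski\u{\i} operator,
which gives a compactly supported correction \cite{BT17r}, or the Leray
projector \cite{LMZ26}. Recently, Lai and Tsai \cite{LT26} reached data in
$L^2_{\rm loc}$, using the solutions of \cite{T24} as approximations. The
papers \cite{T24,LT26} also deal with discretely self-similar solutions and
local energy inequalities, which we do not consider.

We now explain our argument. Put $L=-\Delta-1-x\cdot\nabla$. For every
distribution $Q$ on $\R^3$, the chain rule gives
\begin{equation}\label{chain}
(\partial_t-\Delta)\Bigl[\frac1{\sqrt{2t}}Q\Bigl(\frac{x}{\sqrt{2t}}\Bigr)\Bigr]
=\frac1{(2t)^{3/2}}(LQ)\Bigl(\frac{x}{\sqrt{2t}}\Bigr).
\end{equation}
The other terms in the two evolution equations scale in the same way. Thus
\eqref{self} solves \eqref{B}--\eqref{Gf} as soon as
\begin{equation}\label{BSS}
\begin{split}
LU+\nabla\cdot(U\otimes U)+\nabla P&=\Theta\nabla G+F,\\
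\nabla\cdot U&=0,\\
L\Theta+\nabla\cdot(\Theta U)&=0.
\end{split}
\end{equation}
We treat \eqref{BSS} as one equation for an $\R^4$-valued field $W$, to be
found as an $H^1$-perturbation of the heat profile $W_0$, where
\begin{equation}\label{W}
W=(U,4\Theta),\qquad W_0=(U_0,4\Theta_0)=e^{\Delta/2}(u_0,4\theta_0).
\end{equation}
We keep from \cite{BT17,T24} the idea of a small background and the use of the
Brouwer theorem. The simplification comes from three observations.

First, the lemma on the background can be dispensed with. The field $W_0$ is a
limit in $L^4$ of test fields, so it becomes small when a suitable test field
is subtracted. There is no divergence to repair, and the error in the linear
equation $LW_0=0$ is smooth and compactly supported, so it needs no estimate.
The density property involved is classical, and it appears at the end of the
contradiction argument in \cite[Proposition~2.6]{BK25}. Used at the beginning,
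it makes that argument unnecessary too. We prove it in a few lines of vector
calculus.

Second, with the factor $4$, the whole linear part of \eqref{BSS}, buoyancy
included, is coercive by the Hardy inequality. Only one quadratic term is left
to absorb, exactly as for the Navier--Stokes equations. The Hardy inequality
is applied to the buoyancy in both \cite{BK25} and \cite{T24}, and our factor
takes the place of the weight with which two separate energy inequalities are
combined in \cite{T24}.

Third, we pass to infinite dimension by the finite intersection property.
Hence we need not choose a Galerkin basis, nor extend the equation from its
span to all test fields. That extension would require care, since
$x\cdot\nabla$ is not bounded from $H^1$ to $H^{-1}$.

Behind all this lie the methods of Leray \cite{L33}, Hopf \cite{H41} and Fujita
\cite{F61} for steady flows with nonzero boundary values. In particular,
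cutting off a vector potential is Hopf's device. Splitting the data into a
small part and a part of finite energy is also the idea of
Calder\'on~\cite{C90}.

\subsection*{Notations}
Integrals and function spaces are over $\R^3$ unless stated otherwise, and
$\|\cdot\|_q$ is the $L^q$-norm. Bold letters denote spaces of $\R^4$-valued
fields, which we write as $\Phi=(\Phi',\Phi_4)$ with $\Phi'$ valued in $\R^3$.
The space of test fields is
\[
\bD=\{\Phi\in C_0^\infty(\R^3)^4:\ \nabla\cdot\Phi'=0\},
\]
and $\bH$ is its closure in $H^1(\R^3)^4$, with the norm
$\|\Phi\|=(\|\Phi\|_2^2+\|\nabla\Phi\|_2^2)^{1/2}$. As in \cite{BK25}, the
symbol $C_w$ refers to the weak-$*$ topology of the Lorentz space
$L^{3,\infty}=(L^{3/2,1})'$. We use the Hardy and Sobolev inequalities
\begin{equation}\label{HS}
\bigl\||x|^{-1}\phi\bigr\|_2\le2\|\nabla\phi\|_2,\qquad
\|\phi\|_4\le S\|\phi\|,
\end{equation}
valid for scalar or vector-valued $\phi\in H^1$, with an absolute constant~$S$.

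\section{Analysis of the elliptic system}

The first proposition contains all that we need to know about the heat
profile.

\begin{proposition}\label{prop:heat}
Under the assumptions of Theorem~\ref{th:main}, the field $W_0$ in \eqref{W} is
smooth, belongs to $\bL^4\cap\bL^\infty$, and satisfies $LW_0=0$ and
$\nabla\cdot U_0=0$. Moreover, it lies in the closure of $\bD$ in $\bL^4$.
\end{proposition}

\begin{proof}
The data belong to $\bL^{3,\infty}\subset\bL^2+\bL^4$. Their convolution with
a Gaussian is therefore smooth and, by the Young inequality, in
$\bL^4\cap\bL^\infty$. Convolution commutes with the divergence, so
$\nabla\cdot U_0=0$. By homogeneity,
\begin{equation}\label{heat}
e^{t\Delta}(u_0,\theta_0)(x)
=\frac1{\sqrt{2t}}(U_0,\Theta_0)\Bigl(\frac{x}{\sqrt{2t}}\Bigr),
\end{equation}
and \eqref{chain} gives $LW_0=0$.

For the last assertion we use Poincar\'e's formula for a vector potential. The
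field $M(x)=\int_0^1sU_0(sx)\,ds$ is smooth and divergence-free, hence
\[
\nabla\times(M\times x)=2M+x\cdot\nabla M
=\int_0^1\frac{d}{ds}\bigl(s^2U_0(sx)\bigr)\,ds=U_0 .
\]
By the Minkowski inequality, $\|M\|_4\le\|U_0\|_4\int_0^1s^{1/4}\,ds<\infty$.
Let $\chi\in C_0^\infty$ be equal to $1$ on the unit ball, put
$\chi_R=\chi(\cdot/R)$, and define
\[
\Phi_R=\bigl(\nabla\times(\chi_R\,M\times x),\,4\chi_R\Theta_0\bigr)
=\chi_RW_0+\bigl(\nabla\chi_R\times(M\times x),\,0\bigr).
\]
Then $\Phi_R\in\bD$. Since $|x||\nabla\chi_R|$ is bounded uniformly in $R$, we
have
\[
|W_0-\Phi_R|\le C\bigl(|W_0|+|M|\bigr)\mathbf{1}_{\{|x|\ge R\}}
\]
with $C$ independent of $R$. The right-hand side tends to $0$ in $L^4$ as
$R\to\infty$.
\end{proof}

\subsection{A priori estimate for the perturbed system}
For $W\in\bL^4$ and $\Phi\in\bD$, set
\begin{align*}
a(W,\Phi)&=\langle LW,\Phi\rangle-\frac14\int W_4\,\nabla G\cdot\Phi',\\
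E(W,\Phi)&=a(W,\Phi)-\int W\cdot(W'\cdot\nabla)\Phi-\langle F,\Phi'\rangle,
\end{align*}
where
$\langle LW,\Phi\rangle=\int W\cdot(-\Delta\Phi+2\Phi+x\cdot\nabla\Phi)$.
The weak form of \eqref{BSS} is $E(W,\Phi)=0$ for all $\Phi\in\bD$. No
derivative of $W$ occurs in $E$, and
$|\nabla G|=|x|^{-2}\in L^{4/3}_{\rm loc}$. By the H\"older inequality, $E$ is
therefore well defined and, for each $\Phi\in\bD$,
\begin{equation}\label{cont}
E(W_n,\Phi)\to E(W,\Phi)\quad\text{whenever}\quad
W_n\to W\ \text{in}\ \bL^4_{\rm loc}.
\end{equation}

\begin{proposition}\label{prop:coer}
Under the assumptions of Theorem~\ref{th:main}, there exist $A\in W_0+\bD$ and
$K\ge0$ such that
\begin{equation}\label{coer}
E(A+\Phi,\Phi)\ge\tfrac14\|\Phi\|^2-K\|\Phi\|
\qquad\text{for all }\Phi\in\bD.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:heat}, we can fix $\Phi_*\in\bD$ such that
$A=W_0-\Phi_*$ satisfies $\|A\|_4\le1/(4S)$. Let $\Phi\in\bD$. As $A'+\Phi'$ is
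divergence-free, $\int\Phi\cdot((A'+\Phi')\cdot\nabla)\Phi=0$, and so
\begin{equation}\label{split}
E(A+\Phi,\Phi)=a(\Phi,\Phi)-\int A\cdot(\Phi'\cdot\nabla)\Phi+E(A,\Phi).
\end{equation}
We take the three terms in turn. Integration by parts gives
$\langle L\Phi,\Phi\rangle=\|\nabla\Phi\|_2^2+\frac12\|\Phi\|_2^2$. Applying the
Hardy inequality to $\Phi_4$ and to $\Phi'$, we get
\[
a(\Phi,\Phi)\ge\|\nabla\Phi\|_2^2+\tfrac12\|\Phi\|_2^2
-\|\nabla\Phi_4\|_2\|\nabla\Phi'\|_2\ge\tfrac12\|\Phi\|^2 .
\]
Next, by the choice of $A$,
\[
\Bigl|\int A\cdot(\Phi'\cdot\nabla)\Phi\Bigr|
\le\|A\|_4\|\Phi\|_4\|\nabla\Phi\|_2\le\tfrac14\|\Phi\|^2 .
\]
Finally, $LA=-L\Phi_*$, so the H\"older and Hardy inequalities give
$|E(A,\Phi)|\le K\|\Phi\|$ with
\[
K=\|L\Phi_*\|_2+\tfrac12\bigl\||x|^{-1}A\bigr\|_2+\|A\|_4^2+\|F\|_{H^{-1}}.
\]
This number is finite because $\Phi_*\in\bD$, $A\in\bL^\infty\cap\bL^4$ and
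$|x|^{-1}\in L^2+L^4$. Inserting the three bounds in \eqref{split} proves
\eqref{coer}.
\end{proof}

\subsection{Existence of solutions in the whole space}
We use the Brouwer theorem in the following standard form
\cite[Ch.~II, Lemma~1.4]{Te77}. \emph{Let $T$ be a continuous map of a
finite-dimensional Euclidean space into itself, and let $r>0$. If $(T(Y),Y)>0$
whenever $\|Y\|=r$, then $T$ has a zero in the ball $\|Y\|\le r$.}

\begin{theorem}\label{th:ell}
Under the assumptions of Theorem~\ref{th:main}, there exists $W\in W_0+\bH$
such that $E(W,\Phi)=0$ for all $\Phi\in\bD$.
\end{theorem}

\begin{proof}
Take $A$ and $K$ from Proposition~\ref{prop:coer} and fix $r>4K$. Since $\bH$
is a separable Hilbert space, the ball $\mathcal B=\{Y\in\bH:\|Y\|\le r\}$ is
compact and metrizable in the weak topology. For $\Phi\in\bD$, let
\[
\mathcal Z_\Phi=\{Y\in\mathcal B:\ E(A+Y,\Phi)=0\}.
\]
By the Rellich theorem, weakly convergent sequences in $\bH$ converge in
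$\bL^4_{\rm loc}$. Hence $\mathcal Z_\Phi$ is weakly closed, by \eqref{cont}.

Consider finitely many test fields, and let $X\subset\bD$ be their span, with
the scalar product of $\bH$. As $E$ is linear in its second argument, the
formula
\[
(T(Y),\Phi)=E(A+Y,\Phi),\qquad Y,\Phi\in X,
\]
defines a map $T\colon X\to X$. It is continuous by \eqref{cont}, and
$(T(Y),Y)>0$ for $\|Y\|=r$ by \eqref{coer}. So $T$ has a zero in
$X\cap\mathcal B$, and this zero lies in $\mathcal Z_\Phi$ for every
$\Phi\in X$.

Thus any finitely many of the closed sets $\mathcal Z_\Phi$ have a common
point. By compactness, some $Y$ belongs to all of them, and we take $W=A+Y$.
\end{proof}

\section{Conclusion}

It remains to return to the variables $(x,t)$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write the field of Theorem~\ref{th:ell} as $W=(U,4\Theta)$. Then
$(V,\Psi)=(U-U_0,\Theta-\Theta_0)$ belongs to $\bH$, and in particular
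$\nabla\cdot U=0$. The test fields with $\Phi'=0$ give the last equation in
\eqref{BSS}. Those with $\Phi_4=0$ show that the distribution
\[
\Theta\nabla G+F-LU-\nabla\cdot(U\otimes U)
\]
vanishes on all divergence-free fields in $C_0^\infty(\R^3)^3$. By de Rham's
theorem \cite[Ch.~I, Proposition~1.1]{Te77}, a distribution with this property
is the gradient of a distribution $P$. Hence \eqref{BSS} holds, and
\eqref{self} defines a self-similar distributional solution of
\eqref{B}--\eqref{Gf}.

By \eqref{heat},
\[
(u,\theta)(t)=e^{t\Delta}(u_0,\theta_0)+z(t),\qquad
z(t)=\frac1{\sqrt{2t}}(V,\Psi)\Bigl(\frac{\cdot}{\sqrt{2t}}\Bigr).
\]
A change of variables gives \eqref{timeest}, with
\[
c=2^{1/4}\bigl(\|V\|_2+\|\Psi\|_2\bigr),\qquad
c'=2^{-1/4}\bigl(\|\nabla V\|_2+\|\nabla\Psi\|_2\bigr).
\]

Set $z(0)=0$. Dilations act continuously on $L^2$, and $\|z(t)\|_2\to0$ as
$t\to0$, so $z\in C([0,\infty),\bL^2)$. The heat semigroup is strongly
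continuous on $L^2$ and on $L^4$. Therefore
$(u,\theta)\in C([0,\infty),\bL^2+\bL^4)$, with initial value $(u_0,\theta_0)$.
Moreover, $(u,\theta)(t)$ is bounded in $\bL^{3,\infty}$ uniformly in $t$,
because the heat semigroup is uniformly bounded on this space and
$\|z(t)\|_3=\|(V,\Psi)\|_3<\infty$ for $t>0$. Since $C_0^\infty$ is dense in
$L^{3/2,1}$, these two facts imply that
$(u,\theta)\in C_w([0,\infty),\bL^{3,\infty})$.
\end{proof}

\begin{remark}
We never used that the gravitational field is a gradient. The proof applies to
any measurable field $g$ in place of $\nabla G$ that is homogeneous of degree
$-2$ and satisfies $|g(x)|\le m|x|^{-2}$ for some $m>0$. It suffices to take
$(U,4m\Theta)$ as the unknown.
\end{remark}

\end{document}
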